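\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Beyond the Chiellini condition: integrable Li\'enard oscillators in the resonant case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomial Li\'enard equations $\ddot x+f(x)\dot x+g(x)=0$ with $\deg g=2\deg f+1$ that have a Liouvillian first integral have been classified only when the leading coefficients are non-resonant. Without this assumption we prove that such an equation belongs to one of two explicit families, or has an integrating factor which is algebraic but not rational. The first family contains the Chiellini equations. The second is built from Jacobi and Bessel polynomials. The third alternative, which we do not classify, cannot occur when more than $\deg f$ equilibria have an irrational eigenvalue ratio, and the two families then give a necessary and sufficient condition for integrability. We also find all equations of the class with a Darboux first integral but no rational one.
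\end{abstract}

\paragraph{Mathematics Classification (2020):} 34A05, 34C14, 34C20.

\section{Introduction}

A damped nonlinear oscillator can seldom be integrated by quadratures, and it is natural to ask for a list of those which can. For the Li\'enard equation
\be\label{L}\ddot x+f(x)\dot x+g(x)=0\ee
the substitution $\dot x=y(x)$ transfers the question to the Abel equation
\be\label{Ab}yy'+fy+g=0.\ee
The best known sufficient condition is that of Chiellini \cite{Ch,HLM}, namely $g=sFf$, where $s$ is a constant and $F$ is a primitive of $f$. Ghose-Choudhury and Guha \cite{GG} used it, together with an auxiliary first-order system, to obtain solutions of
\be\label{GGeq}\ddot x+\alpha x^{2n+1}\dot x+x^{4n+3}+w_0^2x^{2n+1}=0.\ee
This equation, like every polynomial Chiellini equation with $sf\ne0$, lies in the class
\be\label{cl}f=f_0x^{r-1}+\cdots,\qquad g=g_0x^{2r-1}+\cdots,\qquad f_0g_0\neq0.\ee
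We consider the whole class, with complex coefficients. Let $u_1,u_2$ be the roots of $ru^2+f_0u+g_0=0$. The equation is \emph{resonant} if $u_2/u_1\in\Q\setminus\{1\}$.

The closest earlier work is that of Demina \cite{De}. She classified the polynomial equations with $\deg g>\deg f$ which have a Liouvillian first integral, that is, one built from algebraic functions, exponentials and quadratures. The case $\deg g\le\deg f$ had been treated in \cite{LV}. The one case left open in \cite{De} is the resonant part of (\ref{cl}), where (\ref{Ab}) can have infinitely many Puiseux series solutions at infinity, so that counting them does not bound the degree of an invariant curve. Later papers treat multipliers which are powers of a quadratic in the velocity \cite{DN} and particular oscillators with non-Liouvillian integrals \cite{GS}. In this paper we allow resonance and assume no bound on any degree.

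Put $X=y\partial_x-(fy+g)\partial_y$ and $\omega=y\,dy+(fy+g)\,dx$. An \emph{integrating factor} is a function $M\ne0$ for which $M\omega$ is closed, or equivalently $XM=fM$. By Singer's theorem \cite{Si,Chr} a Liouvillian first integral exists if and only if there is an integrating factor
\be\label{M}M=\exp(R)\prod V_i^{\lambda_i},\qquad R\in\C(x,y),\quad V_i\in\C[x,y],\quad\lambda_i\in\C.\ee
A first integral of this same form is called a Darboux first integral. One exists if and only if there is a rational integrating factor (see \cite[Theorem 2.1]{De}).

\subsection{Derivation of a generalized Chiellini form}

Let $w(x)$ be non-constant, let $\kappa$ be a constant and write $\pi(\xi)=\xi^2-\kappa$. Consider the auxiliary system
\be\label{aux}\dot x=w(x)\,(\xi-\phi(x)),\qquad \dot\xi=-w'(x)\,\pi(\xi).\ee
Eliminating $\xi$ gives (\ref{L}) with
\be\label{fg}f=w\phi'+2w'\phi,\qquad g=ww'(\phi^2-\kappa).\ee
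For $w=x$ this is the form in Sabatini's isochronicity criterion \cite{Sa}. For $w=F$ and $\phi=\frac12$ it is the Chiellini condition with $s=\frac14-\kappa$.

\subsection{Construction of the integrable families}

Let $P(x)$ be any non-constant polynomial. We single out two types of equations (\ref{fg}).

\medskip\noindent\textbf{Type (R).} For coprime positive integers $j,l$ and constants $A,B,C$,
\be\label{R}w=P^l,\qquad\phi=AP^j+B+CP^{-j}.\ee
Here $C=0$ unless $j<l$, which is the condition for $f$ and $g$ to be polynomials. We require that either $AC=0$ or, for some integer $n$,
\be\label{Rc}AC=nl(nl+j)\left(\frac{B^2}{(2nl+j)^2}-\frac{\kappa}{j^2}\right).\ee

\noindent\textbf{Type (J).} For integers $l,m\ge2$, $\eps=1/l$ and a constant $c$,
\be\label{J}w=J(P)^l,\qquad\phi=P+\frac{\pi(P)J'(P)}{\eps J(P)},\ee
where $J(\xi)$ is a polynomial of degree $m$ satisfying
\be\label{Je}\pi J''+\big((\eps+1-m)\xi+c\big)J'-\eps mJ=0.\ee
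The left side sends $\xi^i$ to $(i-m)(i+\eps)\xi^i$ plus lower terms, so $J$ exists and is unique up to a factor. After scaling it is a Jacobi polynomial if $\kappa\ne0$, and a generalized Bessel polynomial if $\kappa=0\ne c$.

\medskip
We call an equation \emph{exceptional} if it has an integrating factor which is algebraic but not rational. An equation with a rational first integral $I$ is exceptional, since a rational integrating factor may be multiplied by $\sqrt{I-c}$ for generic $c$. We call an equilibrium \emph{irrational} if its eigenvalues are non-zero and their ratio is not in $\Q$. Every hyperbolic focus is irrational.

\begin{theorem}\label{T1}
Every equation of type (R) or (J) has a Liouvillian first integral. For an equation of the class (\ref{cl}), resonant or not, the following hold.
\begin{enumerate}
\item[(a)] If it has a Liouvillian first integral, then it is of type (R), of type (J), or exceptional.
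\item[(b)] If it has no rational first integral, then it has a Darboux first integral if and only if it satisfies the Chiellini condition or is of type (R) with $l=1$, $C=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Consider an equation of the class (\ref{cl}).
\begin{enumerate}
\item[(a)] If it is non-resonant, or has at least $r$ irrational equilibria, then it has a Liouvillian first integral if and only if it is of type (R) or (J).
\item[(b)] If it has a Liouvillian first integral and an irrational equilibrium with ratio outside $\Q(\sqrt{-1})\cup\Q(\sqrt{-3})$, then $g=-q(f+q')$ for some polynomial $q$.
\end{enumerate}
\end{theorem}

The non-resonant case is due to Demina, and only type (R) with $A=0$ occurs in it. Indeed, the ratio of $u_1$ and $u_2$ is $l/(l+j)$ for type (R) with $A\neq0$, and $ml/(ml+1)$ for type (J). We have not found type (J) in the literature. The exceptional equations are not classified here; Example 3.1 shows that they add to the two types.

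\section{Solution of the Abel equation via the auxiliary system}

With $y=w(\xi-\phi)$ we have $\omega=w^2[\pi\,dw/w+(\xi-\phi)\,d\xi]$. For $\eps\ne0$ put $\sigma=w^\eps$ and $\psi=\eps\sigma\phi$. Then (\ref{Ab}) becomes
\be\label{sig}\pi\,d\sigma+(\eps\sigma\xi-\psi)\,d\xi=0.\ee
Given distinct functions $\xi_1(x),\dots,\xi_h(x)$ and positive integers $n_i$, set
$$Q=\prod(\xi-\xi_i)^{n_i},\qquad N=\sum n_i,\qquad S=\sum n_i\xi_i,$$
and consider the form
\be\label{Om}\Omega=\frac{\mu(\xi)}{\pi Q}\big[\pi\,d\sigma+(\eps\sigma\xi-\psi)\,d\xi\big],\qquad\frac{\mu'}{\mu}=\frac{(\eps+N)\xi+c}{\pi}.\ee
It is closed when
$$\sigma'\Big(N\xi+c-\sum\frac{n_i\pi(\xi)}{\xi-\xi_i}\Big)=-\psi'+(\eps\sigma\xi-\psi)\sum\frac{n_i\xi_i'}{\xi-\xi_i}.$$
Comparing residues and polynomial parts in $\xi$, we find that this is equivalent to
\be\label{cls}(\psi-\eps\sigma\xi_i)\,d\xi_i=\pi(\xi_i)\,d\sigma,\qquad d\psi=\eps\sigma\,dS+(S-c)\,d\sigma.\ee

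\noindent\textbf{Case A: type (R).} With $\eps=j/l$ and $\sigma=P^j$, equation (\ref{sig}) is the Riccati equation
\be\label{Ric}\pi\,\frac{d\sigma}{d\xi}=\eps\big(A\sigma^2+(B-\xi)\sigma+C\big).\ee
If $AC=0$ it is linear in $\sigma$ or in $1/\sigma$. Suppose $AC\ne0$, so that $0<\eps<1$. We claim that \emph{(\ref{Ric}) has a rational solution if and only if (\ref{Rc}) holds}. One such solution reduces it to a linear equation.

By balancing terms, a rational solution is $O(\xi)$ at infinity and is finite at the zeros of $\pi$. Its other poles are simple, with residue $-\pi/(\eps A)$. It can therefore be written as $\sigma=-(v+\pi p'/p)/(\eps A)$, where $v=v_1\xi+v_0$ and $p$ is a polynomial prime to $\pi$. This substitution turns (\ref{Ric}) into
\be\label{NU}\pi p''+\big(2v+2\xi+\eps(\xi-B)\big)p'+\Big(v_1+\frac{v^2+\eps(\xi-B)v+\eps^2AC}{\pi}\Big)p=0.\ee
Hence the fraction is a polynomial, which means
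\be\label{dv}(2v_1+\eps)v_0=\eps Bv_1,\qquad v_0(v_0-\eps B)+\eps^2AC+\kappa v_1(v_1+\eps)=0.\ee
Under (\ref{dv}) the operator in (\ref{NU}) sends $\xi^i$ to $(i+v_1)(i+v_1+\eps+1)\xi^i$ plus lower terms. It annihilates a non-zero polynomial exactly when $v_1=n$ with an integer $n\le0$, or $v_1=-n-\eps$ with an integer $n\ge1$. In both cases elimination of $v_0$ from (\ref{dv}) gives (\ref{Rc}). This proves the claim in both directions.

If $\phi$ is constant, then $\omega/(w^2\pi)$ is closed. If $l=1$ and $C=0$, then $z=1/\sigma$ satisfies $\pi z'-j(\xi-B)z=-jA$. The left side is an endomorphism of the polynomials of degree at most $j$. So either this equation has a polynomial solution, or its homogeneous part has a non-zero one, and each yields a rational integrating factor. This proves sufficiency in Theorem \ref{T1}(b).

\medskip\noindent\textbf{Case B: type (J).} Take $\sigma=J(P)$ and $Q=(\xi-P)^{m+1}$. The first equation of (\ref{cls}) reads $\psi=\pi(P)J'(P)+\eps PJ(P)$, which is (\ref{J}). The second then reduces to (\ref{Je}). Thus $\int\Omega$ is a Liouvillian first integral. With $L(\xi)=\xi J+l\pi J'$ the coefficients are the polynomials
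\be\label{Jfg}f=J^{l-2}\big((2l-1)J'L+JL'\big)P',\qquad g=lJ^{2l-3}J'\,(L^2-\kappa J^2)\,P',\ee
where $J,L,J',L'$ are evaluated at $P$.

\medskip\noindent\textbf{Example 2.1.} Equation (\ref{GGeq}) is of type (R) with $A=C=0$. The isochronous oscillator $\ddot x+(2n+3)x^{2n+1}\dot x+x^{4n+3}+w_0^2x=0$, also discussed in \cite{GG}, has $w=x$, $\phi=x^{2n+1}$ and $\kappa=-w_0^2$.

\medskip\noindent\textbf{Example 2.2.} In type (J) take $P=x$, $l=m=2$, $\kappa=0$ and $c=\frac32$. Then $J=x^2+2x+3$, $L=x(5x^2+6x+3)$, and the equation is
$$\ddot x+(45x^4+108x^3+126x^2+60x+9)\dot x+4(x+1)JL^2=0.$$
With $Y=y+JL$ it has the integrating factor $Y^{3/2}(Y-xJ^2)^{-3}\exp(-3J^2/2Y)$.

\section{Necessity of the generalized Chiellini conditions}

\subsection{Invariant curves}

A non-constant polynomial $V$ is invariant if $XV=kV$ for a polynomial $k$, its cofactor. Comparing the highest powers of $y$ shows that $V$ may be taken monic in $y$ and that $k\in\C[x]$. In particular no vertical line is invariant. The polar curves of $d\log M$ in (\ref{M}) are invariant, because $X\log M=f$ has no poles. The roots $y_i(x)$ of invariant polynomials solve (\ref{Ab}), whence
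\be\label{id}X\log(y-y_i)=\frac g{y_i}=-f-y_i',\qquad\frac{(y_i-y_j)'}{y_i-y_j}=\frac{g}{y_iy_j}.\ee
Expand the roots in Puiseux series at $x=\infty$, and call the leading exponent the degree. By (\ref{Ab}), each root satisfies $y_i\sim u_1x^r$ or $y_i\sim u_2x^r$. We say that it is of the first or second kind, counting it as first if $u_1=u_2$. Then (\ref{id}) gives three facts.
\begin{enumerate}
\item[(F1)] Every cofactor is a polynomial in $x$ of degree less than $r$.
\item[(F2)] The difference of two distinct roots of the first kind has degree $ru_2/u_1$. So two such roots can exist only if $u_2/u_1$ is rational and less than $1$. The same holds with the kinds interchanged.
\item[(F3)] Let $\Lambda_1,\Lambda_2$ be the sums of the exponents in (\ref{M}) over the roots of each kind. If $XR$ is zero or has degree less than $r-1$, then $(\Lambda_1+1)u_2+(\Lambda_2+1)u_1=0$.
\end{enumerate}
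For (F3), take leading coefficients in $X\log M=f$ and use $f_0=-r(u_1+u_2)$, $g_0=ru_1u_2$. We shall also need two elementary facts.
\begin{enumerate}
\item[(F4)] Let $\eta(t)$ be a vector of Puiseux series, finite at $t=0$, with $d\eta/dt=\Phi(t,\eta)$ and $\Phi$ holomorphic at $(0,\eta(0))$. Then $\eta$ is a power series, since a lowest fractional exponent could not be matched.
\item[(F5)] Let $P$ be a non-constant polynomial. A rational function of $x$ which is a Laurent series in $1/P$ at infinity lies in $\C(P)$, since a loop around infinity permutes the branches of $P^{-1}$ transitively.
\end{enumerate}

An equation which is not exceptional has no rational first integral. It has either a rational integrating factor or no algebraic one. We treat these possibilities in turn.

\subsection{Rational integrating factors}

Suppose that $M$ is rational and that there is no rational first integral. The closed rational form $M\omega$ can be written as $dR_0+\sum_{i\ge1}c_i\,d\log R_i$. Here the $c_i$ are linearly independent over $\Q$, and each $R_i$ with $i\geq1$ is a non-constant product of integer powers of polar curves. The sum is not empty, since $R_0$ is not a first integral. Thus $XR_1=k(x)R_1$ with $k\neq0$.

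If $M$ vanished on a curve, that curve would be invariant and $M\omega$ would restrict to zero on it. Taking residues, $R_1$ would have no zeros or poles on its normalization and would be constant. Then $k(x)$ would vanish on a non-vertical curve, which is impossible. Hence $M=1/U$ with $U$ monic in $y$ and $XU=-fU$.

Let $U$ have $N=N_1+N_2$ roots, counted with multiplicity and divided by kind. By (\ref{id}) and (F3),
\be\label{sum}\sum y_i=-(N-1)F+\mathrm{const},\qquad(N_1-1)u_2+(N_2-1)u_1=0.\ee
Since $f_0g_0\ne0$, we have $N\ge2$. If $N=2$, then $U=y^2+Fy+b(x)$, and $XU=-fU$ gives $b'=2g$, $gF=fb$. Hence $b=sF^2$, which is the Chiellini condition. If $N\ge3$, then (\ref{sum}) leaves two cases up to labelling.

\medskip\noindent\textbf{Case A: $N_1,N_2\ge2$.} Suppose that the Chiellini condition fails. Choose $s$ and the constant in $F$ so that the non-zero polynomial $g-sFf$ has degree less than $2r-1$ and different from $r-1$. Then
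$$g/f=sF+\gamma F^{1-\theta}+\cdots,\qquad\gamma\ne0,\quad0<\theta<2,\quad\theta\ne1.$$
Put $v_i=ru_i/f_0$. A root $y=F(v_1+\eta)$ of the first kind satisfies
$$(v_1+\eta)F\frac{d\eta}{dF}+(v_1-v_2)\eta+\eta^2+\gamma F^{-\theta}+\cdots=0.$$
If $\eta$ begins with a power $F^{-\theta'}$, $\theta'<\theta$, then $\theta'=1-v_2/v_1>1$. So the quadratic terms never contribute at order $F^{-\theta}$, and the coefficient $\delta_1$ of $F^{-\theta}$ in $\eta$ obeys $(v_1\theta-v_1+v_2)\delta_1=\gamma$. Likewise $(v_2\theta-v_2+v_1)\delta_2=\gamma$ for the second kind.

By (\ref{sum}) we have $N_1\delta_1+N_2\delta_2=0$ and $v_1:v_2=(N_1-1):(1-N_2)$. These combine to give $(N_1-N_2)(\theta+N-2)=0$. Thus $N_1=N_2$ and $f_0=0$, a contradiction.

\medskip\noindent\textbf{Case B: $N_2=0$, $u_1=(N-1)u_2$.} Choose $F$ so that the constant in (\ref{sum}) vanishes, and write
$$F=-N\tau^{N-1},\qquad y_i=(N-1)\tau^{N-1}+\tau\eta_i,\qquad\sum\eta_i=0.$$
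By (F2) the $\eta_i$ are finite at infinity. Substituting in (\ref{Ab}) and averaging over $i$, we get
\be\label{gb}g=\frac{N-1}{N^2}Ff-b',\qquad b=\frac{\tau^2}{2N}\sum\eta_i^2\in\C[x].\ee
Subtracting the average leaves $(N-1)\tau^Nd\eta_i+d(\tau^2\chi_i)=0$, where $\chi_i=\frac12\eta_i^2-\frac1{2N}\sum_j\eta_j^2$. In terms of $t=\tau^{2-N}$ this is
$$(N-1)\,d\eta_i+t\,d\chi_i=\frac{2\chi_i}{N-2}\,dt.$$
It can be solved for the $d\eta_i/dt$ near $t=0$. By (F4), $b/\tau^2$ is a power series in $t$.

If $b$ is constant, (\ref{gb}) is the Chiellini condition. Otherwise, L\"uroth's theorem gives a polynomial $P$ with $\C(F,b)=\C(P)$ and $F,b\in\C[P]$. This $P$ is a Laurent series in $1/\tau$, beginning with some $\tau^a$. Comparison with $b$ and $F$ shows that $a\le2$ and $a\mid N-1$.

Let $N=3$. If $a=2$, then $b$ is linear in $F$ and we again have the Chiellini condition. If $a=1$, then $g/P'$ is a cubic in $P$. Let $w$ be a translate of $P$ dividing this cubic, and write $f=(3Aw+2B)w'$. Since $b$ is at most quadratic in $w$, (\ref{gb}) gives $g=ww'((Aw+B)^2-\kappa)$ for some $\kappa$.

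Let $N\ge4$, and let $\zeta$ be a primitive root of unity of order $N-2$. The substitution $\tau\mapsto\zeta\tau$ multiplies $F$ by $\zeta$ and $b$ by $\zeta^2$. It therefore preserves $\C(P)$ and sends $P$ to $\zeta^aP+\mathrm{const}$. As $\zeta^a\ne1$, a translation of $P$ removes the constant. With $w=P^{1/a}$, the only polynomials in $P$ with the required symmetry and degree are
$$F=A_0w^{N-1}+B_0w,\qquad b=C_0w^2+\mathrm{const}.$$
By (\ref{gb}), the equation has the form (\ref{fg}) with $\phi=\frac{N-1}NA_0w^{N-2}+\frac12B_0$.

If $a=2$, then $N$ is odd, $B_0=0$ and $\kappa\ne0$. By (\ref{aux}), $X\log(w^2\pi)=-2w'\phi=-2f/N$, so $((y+w\phi)^2-\kappa P)^{-N/2}$ is an integrating factor which is not rational. The square of its quotient by $M$ would be a rational first integral. Hence $a=1$, and the equation is of type (R) with $l=1$, $C=0$. This proves Theorem \ref{T1}(b).

\subsection{Reduction to the auxiliary system}

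Now suppose that there is a Liouvillian first integral but no algebraic integrating factor. We use a theorem of Cousin and Pereira \cite[Theorem A]{CP}. For the projective plane it states that a foliation with a Liouvillian first integral is either defined by a closed rational form on a generically finite Galois cover, or is the rational pull-back of a Riccati foliation with a Liouvillian first integral.

The first alternative gives an algebraic integrating factor. In the second, the base curve is rational, and the Riccati equation has an algebraic solution by a classical theorem of Liouville recalled in \cite{CP}. Two conjugate solutions would again give an algebraic integrating factor. So the solution is rational, and the equation can be made linear. Thus there are algebraically independent $T,Z\in\C(x,y)$ and $a,b\in\C(T)$ with
$$dZ+(aZ-b)\,dT=W\omega,\qquad W\in\C(x,y).$$
Put $\mu=\exp\int a\,dT$, $\nu=\int\mu b\,dT$ and $H=\mu Z-\nu$. Then $dH=M\omega$ with $M=\mu W$, so $\mu$ is transcendental. Moreover
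\be\label{no}z'+az=b\quad\text{has no algebraic solution }z(T),\ee
since otherwise $W/(Z-z)$ would be an algebraic integrating factor.

Let $R(T)$ be the rational part of $\int a\,dT$. Then $M$ has the form (\ref{M}) with this $R$, and by (F1) $XR$ is a polynomial in $x$ of degree less than $r$. Call a pole of $a\,dT$ \emph{essential} if it is multiple or has an irrational residue. There is at least one, and the curves on which $T$ takes an essential value are invariant.

If there are two essential poles, place them at $0$ and $\infty$. Then $T$ is a constant times a quotient of monic invariant polynomials, so $XT=k(x)T$ with $k\ne0$. Hence $TR'(T)$ is a function of $x$ alone. It is therefore constant, and the rational function $R$ is constant too. So the poles at $0$ and $\infty$ are simple, with irrational residues.

If there is just one essential pole, it is multiple, and we place it at $\infty$. Then $R$ is a polynomial and $R'(T)XT=k(x)\ne0$, which shows that $T$ depends on $y$. Suppose $R'(T_0)=0$. On a generic vertical line $T$ takes the value $T_0$, possibly at $y=\infty$, and $XT$ is finite there. This forces $k=0$. So $R$ is linear and we may take $R=T$. We have reached one of the two situations
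\be\label{two}\text{(i) }\ XT=k(x)T,\quad R=0;\qquad\qquad\text{(ii) }\ XT=k(x),\quad R=T.\ee

Let $T_0$ be finite, and non-zero in case (i). By (\ref{two}), a non-vertical component of $T=T_0$ is reduced and not invariant. Hence $M$ and $H$ are holomorphic at its generic point, and $\mu=M/W$ and $\nu=\mu Z-H$ are meromorphic at $T_0$.

Suppose that every such fibre had a non-vertical component. Then $\mu$ would be a rational multiple of $T^\lambda$, $\lambda\notin\Q$, or of $\exp T$, and $\mu b\,dT$ would have no residue at any $T_0$. Integration by parts would reduce it to $T^\lambda\,dT$ times a Laurent polynomial, or to $\exp T\,dT$ times a polynomial. Some primitive $\nu$ would then be a rational multiple of $\mu$, contrary to (\ref{no}).

So some fibre $T=T_0$ has only vertical components. That is, $T=T_0+w_1(x)/V$ with $w_1$ a polynomial and $V$ monic and invariant. If $k_V$ is the cofactor of $V$, then
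$$XT=(w_1'y-w_1k_V)/V.$$
By (\ref{two}) this has a non-zero limit as $y\to\infty$. Therefore \emph{$V$ is linear in $y$}.

In case (i), scale $T_0$ to $1$ and put $w=w_1/2$, $T=(\xi+1)/(\xi-1)$, $\kappa=1$. In case (ii), put $w=w_1$, $T=T_0+1/\xi$, $\kappa=0$. In both cases $k=w_1'$, and (\ref{two}) becomes the auxiliary system (\ref{aux}). Here $w$ and $w\phi$ are polynomials and $1\le\deg w\le r$.

\subsection{Determination of $w$ and $\phi$}

We now use $\xi$ in place of $T$. On an invariant curve outside $\pi(\xi)=0$ the function $\xi$ is not constant, so $H$ is meromorphic at a generic point of the curve. Thus $M$ cannot have a simple pole there. Nor can it vanish there, for then $H$ would be constant on the curve and the restriction of $Z$ would violate (\ref{no}). Since $y-y_i=w(\xi-\xi_i)$, it follows that
$$M=\frac{w^{\eps-2}\mu_0(\xi)}{\pi Q},\qquad Q=\prod_{i=1}^h(\xi-\xi_i)^{n_i},\qquad n_i\ge2,\qquad\eps=\Lambda_1+\Lambda_2+2.$$
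Here $\mu_0'/\mu_0$ is as in (\ref{Om}), no $\xi_i$ is constant, and $Q$ has coefficients in $\C[x,1/w]$.

As $M/\mu$ is rational, so are $\sigma=w^\eps$ and $\mu_0/\mu$. In particular $\eps\in\Q$, and after changing $Z$ we may assume $\mu=\mu_0$. At fixed $\xi$ we have $Z_x=w^{\eps-1}w'/Q$. Expanding at $\xi=\infty$ shows that $w^{\eps-1}w'$ has a rational primitive, so $\eps\neq0$. After scaling $H$ we have $dH=\Omega$. Thus (\ref{cls}) holds and $Z_x=\sigma'/Q$. The following observation will be used several times.

\begin{enumerate}
\item[(F6)] If $d\sigma/Q$ has no pole at $x=x_0$ for generic $\xi$, then $(\eps\sigma\xi-\psi)/Q$ has a finite non-zero limit as $x\to x_0$.
\end{enumerate}
Indeed, $z=Z(x_0,\xi)$ is then a well-defined rational function. The limit is $\pi(z'+az-b)$, which is non-zero by (\ref{no}).

Write $|\eps|=j/l$ in lowest terms. Since $\sigma$ is rational, $w$ is an $l$-th power. Consequently $\phi$ has the form (\ref{R}) whenever $\psi$ is a polynomial of degree at most two in $\sigma$. If $h=0$, then $d\psi=-c\,d\sigma$ by (\ref{cls}), and we have type (R) with $AC=0$. From now on let $h\ge1$, and put $\rho=\deg w$.

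Suppose $\rho=r$. By (\ref{fg}), $u_1$ and $u_2$ are the leading coefficients of the roots $w(\pm\sqrt\kappa-\phi)$. If $\kappa=0$, then $u_1=u_2$. If $\kappa=1$, then $\Lambda_1$ is irrational while $\eps$ is rational and non-zero, so $u_2/u_1$ is irrational by (F3). Either way (F2) allows no further roots, contrary to $h\ge1$.

Hence $p=r-\rho=\deg\phi$ is positive. Label the kinds so that $-w\phi\sim u_1x^r$. Then (\ref{fg}) gives $u_2/u_1=\rho/r$. By (F2), $\xi_i$ is finite at infinity for roots of the first kind, and there is at most one root of the second kind. For that root $\xi_i\sim(p/r)\phi$. Finally (F3) becomes
\be\label{deg}\deg\sigma=\eps\rho=-(\Lambda_2+1)p.\ee

\noindent\textbf{Case A: no root of the second kind.} By (\ref{deg}), $1/\sigma$ is a polynomial of degree $p$, and $\psi$ has a finite non-zero limit at infinity. So (\ref{cls}) is a system for the $\xi_i$ and $\psi$ which is regular at $\sigma=0$. By (F4) and (F5), $\psi$ and the coefficients of $Q$ are rational in $\sigma$. Their poles lie where $w=0$, so they are polynomials in $\sigma$. Averaging $Z$ over the values of $x$ with a given $\sigma$ shows that $1/Q$ has a primitive which is rational in $\sigma$.

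For generic $\xi$ let $Q$ have degree $D\ge2$ in $\sigma$, with $D_0$ distinct zeros. The primitive has $D-D_0$ poles, counted with multiplicity, and takes its value at infinity $D-1$ times. Hence $D_0=1$, and
$$Q=\big(V_0(\xi)+\sigma V_1(\xi)\big)^{m+1},\qquad m\ge1,\qquad\deg V_0>\deg V_1.$$
Applying (F6) at a zero of $w$ shows that $\psi$ has degree $m+1$ in $\sigma$. By (\ref{cls}), $\sigma=-V_0/V_1$ solves $\pi\,d\sigma/d\xi=\psi(\sigma)-\eps\xi\sigma$. It grows like $\xi^o$ with $o\ge1$, so $(m+1)o\le o+1$ and $m=1$. Thus (\ref{sig}) is a Riccati equation with a rational solution. Replacing $\sigma$ by $1/\sigma$ and using the claim of Section 2, we obtain type (R).

\medskip\noindent\textbf{Case B: $\xi_1$ is of the second kind.} Put $n_1=m+1$. By (\ref{deg}), $\eps>0$ and $\sigma$ is a polynomial of degree $mp$.

First, the $\xi_i$ have no finite poles. Such a pole would be a zero of $\sigma$. If $o>0$ is the largest pole order among the $\xi_i$ there, then $Q$ has a pole of order at least $2o$. By (\ref{cls}), $\psi$ has a pole of order at most $o$, and this contradicts (F6). So $Q$ and $\psi$ are polynomial in $x$, and by (F6) $\sigma$ and $\psi$ have no common zero.

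A factor of $Q$ not having the root $\xi_1$ would have bounded, hence constant, coefficients. Therefore $Q=V^{m+1}$ with $V$ irreducible, and $P=\sum\xi_i$ is a polynomial of degree $p$.

Next we show that $\sigma$, $\psi$ and $V$ are polynomials in $P$. Put $t=1/\xi_1$ and $\xi=(1+u)/t$. The residue of $H_\xi\,d\xi$ at $\xi_1$ vanishes, which gives
$$\mathop{\rm Res}_{u=0}\frac{(1-t\phi+u)\,E(u,t,\xi_2,\dots,\xi_h)}{u^{m+1}}=0.$$
Here $E$ is holomorphic near $u=t=0$ and equals $(1+u)^{\eps+m-1}$ at $t=0$. Since $\binom{\eps+m-1}{m}\ne0$, this expresses $t\phi$ as a holomorphic function of $(t,\xi_2,\dots,\xi_h)$, with value $1+m/\eps$ at $t=0$. From (\ref{cls}),
$$\frac{d\xi_i}{dt}=-\frac{\pi(\xi_i)(t\phi-1)}{(t\phi-t\xi_i)(1-\kappa t^2)}\quad(i\ge2),\qquad\frac t\sigma\frac{d\sigma}{dt}=-\frac{\eps(t\phi-1)}{1-\kappa t^2}.$$
By (F4), $\xi_2,\dots,\xi_h$ are power series in $t$, and then so are $t\phi$ and $t^m\sigma$. Since $P=1/t+O(1)$, (F5) applies. Counting degrees, we find
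$$\sigma=J(P),\qquad\psi=K(P),\qquad V=V_0(\xi)+PV_1(\xi),$$
where $J$ and $K$ are coprime polynomials of degrees $m$ and $m+1$.

If $m=1$, then (\ref{sig}) is a Riccati equation with the rational solution $V=0$, and we have type (R). Let $m\ge2$. The rational function $\varrho=-V_0/V_1$, of degree $h$, satisfies
\be\label{last}\pi J'(\varrho)\varrho'+\eps\xi J(\varrho)-K(\varrho)=0.\ee
Choose $\varrho_0$ with $J'(\varrho_0)=0$. Every zero of $V_0+\varrho_0V_1$ satisfies $\eps\xi J(\varrho_0)=K(\varrho_0)$. Hence $J(\varrho_0)\ne0$, and there is a single zero, of multiplicity $h$. If $h\ge2$, differentiating (\ref{last}) at this zero gives $\eps J(\varrho_0)=0$, a contradiction. So $h=1$ and $\xi_1=P$.

As in Section 2, (\ref{cls}) now gives $K=\pi J'+\eps\xi J$ and (\ref{Je}). Since $J$ and $K$ are coprime, $J$ has simple zeros. Let $c_1,c_2$ be two of them. Because $J(P)$ is a $j$-th power, so are $P-c_1$ and $P-c_2$. Two non-constant $j$-th powers cannot differ by a non-zero constant unless $j=1$. Finally, for $l=1$ the function $g$ in (\ref{Jfg}) would have poles. So $l\ge2$ and we have type (J). This completes the proof of Theorem \ref{T1}.

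\subsection{Exceptional equations}

An exceptional equation has an integrating factor $M=\prod V_i^{\lambda_i}$, with irreducible $V_i$ and rational exponents which are not all integers. This is clear if there is a rational first integral. Otherwise the conjugates of an algebraic integrating factor are constant multiples of it, so some power of it is rational.

In the non-resonant case (F2) allows at most one root of each kind, and (F3) makes the exponents $-1,-1$ or $-2$. So a non-resonant equation is not exceptional.

Consider an irrational equilibrium $(x_0,0)$ with eigenvalues $e_1,e_2$. A root through it satisfies $y\sim e_i(x-x_0)$, and by (\ref{id}) there is at most one for each $i$. Let $\lambda,\lambda'$ be their exponents in $M$, taken as zero if the root is absent. At $x_0$ the relation $X\log M=f$ gives
$$(\lambda+1)e_2+(\lambda'+1)e_1=0.$$
So $\lambda=\lambda'=-1$ in every integrating factor with rational exponents. It follows that there is no rational first integral, since multiplying $M$ by one which vanishes on such a root would change $\lambda$.

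A curve $V_i=0$ with $\lambda_i\notin\mathbb Z$ therefore misses every irrational equilibrium, and its cofactor vanishes at each of them. This cofactor is non-zero and has degree less than $r$. So an exceptional equation has fewer than $r$ irrational equilibria, which proves Theorem \ref{T2}(a).

For Theorem \ref{T2}(b) we need a polynomial solution $q$ of (\ref{Ab}). For types (R) and (J) take $q=w(\sqrt\kappa-\phi)$. In the exceptional case let $n\ge2$ be the least common denominator of the $\lambda_i$, and let $\zeta$ be a primitive $n$-th root of unity. Choose a smooth projective model of $\C(x,y,M)$ on which the Galois group acts and the poles of $M\omega$ have normal crossings. The residue divisor of $M\omega$ has zero cohomology class. Two of its coefficients, those of the roots through the given equilibrium, have ratio $-e_1/e_2$.

Let $\gamma$ be a field automorphism of $\C$, with $\gamma(\zeta)=\zeta^h$. Applying $\gamma$ to the coefficients gives another divisor of zero class. By Hodge theory, such a divisor is the residue divisor of a closed logarithmic form $\beta$ (see \cite[\S2.3]{CP}). After averaging, $\beta$ transforms under the Galois group like $M^h$. The polar and branch curves in $\C^2$ are invariant, so $\beta(X)$ has no poles over $\C^2$. Thus
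$$\beta(X)=U\prod V_i^{\{h\lambda_i\}},$$
where $U$ is a polynomial and braces denote the fractional part.

As the $V_i$ are monic, near $y=\infty$ we may use $x$ and a root $z$ of $1/y$ as coordinates, for all finite $x$. For a suitable constant $c$, the form $\beta-c\,dy/y$ is holomorphic there. Its restriction to $z=0$ has at most a simple pole, at $x=\infty$, and therefore vanishes. Since $Xz/z$ is bounded, $\beta(X)=o(y)$. Hence
\be\label{fr}\sum\{h\lambda_i\}\deg_yV_i<1,\ee
unless $\beta(X)=0$. In that event $\beta$ is a constant multiple of $M\omega$, because there is no algebraic first integral. Then $h\equiv1\pmod n$ and $\gamma$ fixes $e_1/e_2$.

If $n\notin\{2,3,4,6\}$, choose $h\not\equiv\pm1$ prime to $n$. Otherwise choose $h=1$; here $e_1/e_2\notin\Q(\zeta)$ by hypothesis, so some $\gamma$ fixes $\zeta$ and moves $e_1/e_2$. In either case (\ref{fr}) holds for both $h$ and $-h$. Adding the two inequalities, we see that the $V_i$ with $\lambda_i\notin\mathbb Z$ have total degree less than two in $y$. So there is exactly one, and it is $y-q(x)$. This proves Theorem \ref{T2}(b).

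\medskip\noindent\textbf{Example 3.1.} The number $r$ in Theorem \ref{T2}(a) cannot in general be lowered. Let $c$ be transcendental, $k=x^3-c(x-1)^3$ and $q=xk-x^3$. Take $f=-3k-q'$ and $g=3qk$, so that $r=4$ and $u_2/u_1=3/4$. The polynomials $q$, $xk$ and $(x-1)k$ solve (\ref{Ab}), and (\ref{id}) shows that
$$M=\frac{(y-q)^{-1/3}}{(y-xk)(y-(x-1)k)}$$
is an integrating factor. The three zeros of $k$ are irrational equilibria, whose ratios are the cube roots of $c$.

The value $3/4$ excludes type (J). In type (R) with $A\ne0$ it forces $(l,j)=(3,1)$ and hence a multiple zero of $g$, whereas the zeros of $qk$ are simple. With $A=0$ it makes $B/\sqrt\kappa$ rational. Then (\ref{Om}) with $Q=1$ would give a second algebraic integrating factor, and so a rational first integral, which an irrational equilibrium forbids.

\section*{Acknowledgement}

Several ideas used here come from earlier work. The expansion of invariant curves at infinity in Section 3.1 follows Demina \cite{De}, and Section 3.3 rests on the theorem of Cousin and Pereira \cite{CP}. Abel equations which become Riccati equations on interchanging the variables, as in (\ref{Ric}), form the class studied by Cheb-Terrab and Roche \cite{CR}. The substitution leading to (\ref{NU}) is the standard one for equations of hypergeometric type \cite{NiU}. The integrability of type (R) with $P=x$, $l=1$ is known from \cite{CPSL}.

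\begin{thebibliography}{99}
\bibitem{CPSL} V. K. Chandrasekar, S. N. Pandey, M. Senthilvelan and M. Lakshmanan, A simple and unified approach to identify integrable nonlinear oscillators and systems, J. Math. Phys. 47 (2006) 023508.
\bibitem{CR} E. S. Cheb-Terrab and A. D. Roche, An Abel ordinary differential equation class generalizing known integrable classes, Eur. J. Appl. Math. 14 (2003); arXiv:math/0002059.
\bibitem{Ch} A. Chiellini, Sull'integrazione dell'equazione differenziale $y'+Py^2+Qy^3=0$, Boll. Un. Mat. Ital. 10 (1931) 301--307.
\bibitem{Chr} C. Christopher, Liouvillian first integrals of second order polynomial differential equations, Electron. J. Differential Equations 1999, No. 49.
\bibitem{CP} G. Cousin and J. V. Pereira, Transversely affine foliations on projective manifolds, Math. Res. Lett. 21 (2014); arXiv:1305.2175.
\bibitem{De} M. V. Demina, Integrability and solvability of polynomial Li\'enard differential systems, Stud. Appl. Math. 150 (2023); arXiv:2110.14306.
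\bibitem{DN} M. V. Demina and V. G. Nechitailo, Jacobi last multipliers and metrisability of Li\'enard differential equations, arXiv:2610.29597.
\bibitem{GG} A. Ghose-Choudhury and P. Guha, An analytic technique for the solutions of nonlinear oscillators with damping using the Abel equation, arXiv:1608.02324.
\bibitem{GS} J. Gin\'e and D. I. Sinelshchikov, Integrability of oscillators and transcendental invariant curves, arXiv:2605.15977.
\bibitem{HLM} T. Harko, F. S. N. Lobo and M. K. Mak, A class of exact solutions of the Li\'enard type ordinary non-linear differential equation, arXiv:1302.0836.
\bibitem{LV} J. Llibre and C. Valls, Liouvillian first integrals for generalized Li\'enard polynomial differential systems, Adv. Nonlinear Stud. 13 (2013).
\bibitem{NiU} A. F. Nikiforov and V. B. Uvarov, \emph{Special Functions of Mathematical Physics}, Birkh\"auser, 1988.
\bibitem{Sa} M. Sabatini, On the period function of Li\'enard systems, J. Differential Equations 152 (1999) 467--487.
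\bibitem{Si} M. F. Singer, Liouvillian first integrals of differential equations, Trans. Amer. Math. Soc. 333 (1992) 673--688.
\end{thebibliography}

\end{document}
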